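\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{\sc Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cobar}{\widehat{\Omega}}
\newcommand{\Barc}{\widehat{\mathrm{B}}}

\title{An elementary proof of the integration theorem in positive characteristic}
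\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roca i Lucio proved that the integration functor for absolute partition $\mathcal{L}_\infty$-algebras takes values in Kan complexes, turns surjections into Kan fibrations and preserves weak equivalences. His proof rests on model structures for coalgebras and absolute algebras over a field of arbitrary characteristic. We give a short proof, with or without curvature, which uses no model structure. Surjections and filtered quasi-isomorphisms are treated by solving the Maurer--Cartan equation on two cells of a simplex. General weak equivalences reduce to filtered quasi-isomorphisms by a triangle identity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A nilpotent Lie algebra in characteristic zero integrates to a group. By the work of Hinich \cite{Hin} and Getzler \cite{Get}, a nilpotent dg Lie or $\mathcal{L}_\infty$-algebra integrates to an $\infty$-groupoid, whose points are its Maurer--Cartan elements. This construction is useful because it sends surjections to fibrations and because it is homotopy invariant. Homotopy invariance goes back to Goldman and Millson \cite{GM}, and was established for complete filtered $\mathcal{L}_\infty$-algebras by Dolgushev and Rogers \cite{DR}.

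\medskip

\textbf{Integration in positive characteristic.} Over an arbitrary field, the role of Lie algebras in deformation theory is played by the partition Lie algebras of Brantner and Mathew \cite{BM}. In \cite{RiL}, Roca i Lucio introduced point-set versions of them in which infinite sums of operations are part of the structure, the \textit{absolute partition $\mathcal{L}_\infty$-algebras}, and he constructed their integration functor $\R$. Two classes of equivalences appear in this theory. A morphism $f$ is a \textit{weak equivalence} if its complete bar construction $\Barc f$ is a quasi-isomorphism. It is a \textit{filtered quasi-isomorphism} if it induces a quasi-isomorphism on each graded piece of the canonical filtration.

\medskip

\textbf{Main result.} We give a new proof of the integration theorem of \cite{RiL}. This is Theorem A of that paper, together with its curved version, stated there in Subsection 2.2.

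\begin{theoremintro}[Theorem \ref{thm: main}]\label{thm: intro}
Let $\kk$ be any field and let $f: \g \to \h$ be a morphism of qp-complete absolute partition $\mathcal{L}_\infty$-algebras, or of qp-complete curved ones.
\begin{enumerate}
\item The simplicial set $\R(\g)$ is a Kan complex.
\item If $f$ is degree-wise surjective, then $\R(f)$ is a Kan fibration.
\item If $f$ is a weak equivalence, or a filtered quasi-isomorphism, then $\R(f)$ is a weak homotopy equivalence.
\end{enumerate}
\end{theoremintro}

In \cite{RiL}, this is deduced from the fact that $\R$ is a right Quillen functor. The work lies in the operadic calculus of Le Grignou and Roca i Lucio \cite{LGR}. One shows that the relevant cooperad is quasi-planar and that its cobar construction is a cofibrant operad. One then builds a model structure on coalgebras over this operad, transfers it to absolute algebras, and identifies the fibrations. Finally, one proves that filtered quasi-isomorphisms are weak equivalences. We use none of these results. From the literature on operads we take only the constructions needed to state the theorem.

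\medskip

\textbf{The argument.} A simplex has two more cells than any of its horns. Thus filling a horn, or lifting a simplex up to homotopy, is a problem with two unknowns. Modulo higher weight the problem is linear, and a Bianchi identity shows that the error term is a cycle. Successive approximation then gives (1), (2) and the filtered case of (3).

General weak equivalences look harder, since they are defined through cofree non-conilpotent coalgebras. We handle them by reversing the logic of \cite{RiL} and deducing the general case from the filtered one. If $\Barc f$ is a quasi-isomorphism, then its complete cobar construction $\Cobar\Barc f$ is a filtered quasi-isomorphism, by the K\"unneth formula. Moreover, $\R$ factors through $\Barc$, so a triangle identity shows that
\[
\R(f) \quad \text{is a retract of} \quad \R(\Cobar\Barc f)~.
\]
In particular, we never need to know what $\Barc\g$ looks like, nor that the counit $\Cobar\Barc\g \to \g$ is an equivalence of any kind.

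\medskip

\textbf{Relationship with previous work.} Filling horns by successive approximation is Getzler's method \cite[Section 4]{Get}; see also Robert-Nicoud--Vallette \cite{RNV} and \cite[Subsection 2.5]{RiL}. The closest direct result in arbitrary characteristic is due to de Kleijn and Wierstra \cite[Theorem 5.1]{dKW}. They prove the Kan property for complete filtered algebras over the Koszul dual of the Barratt--Eccles operad. Goldman--Millson theorems in arbitrary characteristic were obtained by Milham and Rogers \cite{MR} for $\mathcal{A}_\infty$-algebras and by Verstraete \cite{Ver} for brace algebras. The good behaviour of complete cobar constructions on quasi-isomorphisms is well known, see \cite{LGL,CPRW,LGR}, and Lemma \ref{lemma: criterion} is a classical criterion, of which a variant appears in \cite{DI}. We prove both facts below. Our contribution is the reduction of (3) to the filtered case by a retract, for which we know no earlier reference, and the direct treatment of that case for curved absolute algebras. The other results of \cite{RiL}, such as the applications to $p$-adic homotopy theory, are not revisited here.

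\subsection*{Conventions}
Modules are graded vector spaces over a field $\kk$. The grading is homological and the Koszul sign rule applies. A \textit{pdg module} is a graded module with an endomorphism $d$ of degree $-1$, whose square may be non-zero. We write $C_*(K)$ for the normalized chains of a simplicial set $K$.

\section{Absolute partition $\mathcal{L}_\infty$-algebras}

In this section, we recall the definitions from \cite[Section 1]{RiL} and \cite[Section 3]{LGR} and we prove three lemmas about the canonical filtration. The curved and uncurved cases are treated together.

\subsection{Algebras and their canonical filtration}
Let $\E$ be the Barratt--Eccles operad \cite{BF}. In the uncurved case, let $\C$ be the bar construction $\mathrm{B}\E^{\mathrm{nu}}$ of its non-unital version. In the curved case, let $\C$ be the semi-augmented bar construction $\mathrm{B}^{\mathrm{s.a}}\E$ of \cite{HM}. The module $\C(n)$ is spanned by rooted trees with $n$ numbered leaves. A vertex with $m \geq 2$ inputs is labelled by a tuple $(\sigma_0,\dots,\sigma_r)$ of elements of $\mathbb{S}_m$ and has degree $r+1$. In the curved case there are also vertices without inputs, which have degree $1$. The degree $|t|$ of a tree $t$ is the sum of the degrees of its vertices. We will use two features of $\C$.

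\medskip
\begin{enumerate}
\item[(C1)] The trivial tree has degree $0$ and all other trees have positive degree.
\item[(C2)] The degree $\delta$ part $\C(n)_\delta$ is a free $\kk[\mathbb{S}_n]$-module.
\end{enumerate}
\medskip

The second holds because the permutations $\sigma_0$ single out a planar embedding of each tree, and $\mathbb{S}_n$ acts freely on the numberings of the leaves of a planar tree.

\medskip

\textbf{Series.} For a graded module $V$, set
\[
TV = \prod_{n \geq 0} \Hom_{\mathbb{S}_n}\left(\C(n), V^{\otimes n}\right)~.
\]
We call its elements \textit{series}, and we write $T^{\geq \delta}V$ for the series which vanish on all trees of degree less than $\delta$. A linear map $\phi$ of degree $0$ induces $T(\phi)$ by post-composition with the maps $\phi^{\otimes n}$. If $\xi$ is a homogeneous map with the same source and target as $\phi$, then $T(\phi;\xi)$ denotes post-composition with the equivariant maps
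\[
\sum_{i=1}^n \phi^{\otimes (i-1)} \otimes \xi \otimes \phi^{\otimes (n-i)}~.
\]
When $V$ is a pdg module, so is $TV$, with $Dx = d_{V^{\otimes n}} \circ x - (-1)^{|x|}\, x \circ d_\C$.

The functor $T$ is a monad. Its unit $\eta$ sends $v$ to the series with value $v$ on the trivial tree and $0$ on the others. Its product $\mu: TTV \to TV$ comes from the decomposition map of $\C$, which cuts a tree $t$ into a root part $t_0$ and upper parts $t_1,\dots,t_m$. Up to signs and permutations of tensor factors, $\mu(y)(t)$ is the sum over these decompositions of the terms
\begin{equation}\label{eq: mu}
y(t_0)(t_1 \otimes \cdots \otimes t_m)~, \qquad \text{where} \quad |t| = |t_0| + |t_1| + \cdots + |t_m|~.
\end{equation}

\begin{Definition}[Algebras]
A \textit{(curved) absolute partition $\mathcal{L}_\infty$-algebra}, or \textit{algebra} for short, is a pdg module $\g$ with a $T$-algebra structure $\gamma: T\g \to \g$ such that
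\[
d\gamma = \gamma D \qquad \text{and} \qquad d^2 = \gamma\,\Theta~.
\]
Here $\Theta = 0$ in the uncurved case. In the curved case, $\Theta(g)$ is the series $t \mapsto \pm\theta(t)g$, where the curvature $\theta$ of $\C$ is a linear form on $\C(1)_2$. A \textit{graded morphism} is a linear map of degree $0$ which commutes with $\gamma$. It is a \textit{morphism} if it also commutes with $d$.
\end{Definition}

Since $\Theta$ is natural, \textit{every graded morphism commutes with} $d^2$. Neither the sign in $\Theta$ nor the values of $\theta$ will play any role.

\begin{Definition}[Canonical filtration]
The \textit{canonical filtration} of an algebra $\g$ is given by $\W_\delta\g = \gamma(T^{\geq\delta}\g)$ for $\delta \geq 0$. The algebra is \textit{qp-complete} if $\g \to \lim_\delta \g/\W_\delta\g$ is an isomorphism.
\end{Definition}

We have $\W_0\g = \g$. Morphisms preserve this filtration, and so does $d$, since $D$ preserves $T^{\geq\delta}\g$. We say that a series $x \in TV$ \textit{has a factor in} a graded submodule $U \subseteq V$ if its component of arity $n$ takes values in $\sum_{i=1}^n V^{\otimes(i-1)} \otimes U \otimes V^{\otimes(n-i)}$ for every $n$. For $n=0$ this means that the component vanishes.

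\begin{lemma}\label{lemma: weight}
If $x \in T^{\geq a}\g$ has a factor in $\W_b\g$, then $\gamma(x) \in \W_{a+b}\g$.
\end{lemma}

\begin{proof}
As $\kk$ is a field, $\gamma$ has a linear section $s$ of degree $0$ such that $s(\W_b\g) \subseteq T^{\geq b}\g$. Put $y = T(s)x$. By associativity, $\gamma(x) = \gamma\, T(\gamma)y = \gamma\,\mu(y)$. The series $y$ lies in $T^{\geq a}(T\g)$ and has a factor in $T^{\geq b}\g$. So a term \eqref{eq: mu} vanishes unless $|t_0| \geq a$ and $|t_i| \geq b$ for some $i \geq 1$. Hence $\mu(y) \in T^{\geq a+b}\g$.
\end{proof}

In particular $d^2\,\W_\delta\g \subseteq \W_{\delta+2}\g$, so $\gr_\delta\,\g = \W_\delta\g/\W_{\delta+1}\g$ is a chain complex. A morphism $f$ is a \textit{filtered quasi-isomorphism} if $\gr_\delta f$ is a quasi-isomorphism for every $\delta \geq 0$.

\subsection{The complete bar-cobar adjunction}
A \textit{coalgebra} will mean a dg coalgebra $C$ over the operad $\Omega\C$. Each non-trivial tree $t \in \C(n)$ gives a generator of $\Omega\C$, hence a map $C \to C^{\otimes n}$. By (C1), these maps assemble, with signs, into a map of degree $-1$
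\[
\omega: C \longrightarrow T^{\geq 1}C~,
\]
which is natural in $C$. The \textit{complete cobar construction} $\Cobar C$ is the qp-complete algebra given by the free $T$-algebra $(TC,\mu)$ with the pre-differential
\begin{equation}\label{eq: cobar}
d = D + \mu\, T(\eta;\omega)~, \qquad \text{so that} \qquad d\eta = \eta d + \omega~.
\end{equation}
The functor $\Cobar$ from coalgebras to qp-complete algebras has a right adjoint, the \textit{complete bar construction} $\Barc$. These constructions are those of \cite{LGL} and \cite[Section 3.11]{LGR}. A morphism $f$ of qp-complete algebras is a \textit{weak equivalence} if $\Barc f$ is a quasi-isomorphism.

\begin{lemma}\label{lemma: cobar}
The functor $\Cobar$ sends quasi-isomorphisms to filtered quasi-isomorphisms.
\end{lemma}

\begin{proof}
We have $\W_\delta\Cobar C = T^{\geq\delta}C$. The inclusion $\subseteq$ follows from \eqref{eq: mu}, and the other one from $x = \mu\,T(\eta)x$. Therefore
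\[
\gr_\delta\,\Cobar C \cong \prod_{n \geq 0} \Hom_{\mathbb{S}_n}\left(\C(n)_\delta, C^{\otimes n}\right)~.
\]
Let $x \in T^{\geq\delta}C$. The series $x \circ d_\C$ lies in $T^{\geq\delta+1}C$, since $d_\C$ has degree $-1$. So does $\mu\,T(\eta;\omega)x$, by Lemma \ref{lemma: weight} with $a = \delta$ and $b=1$. Thus the differential of $\gr_\delta\,\Cobar C$ is induced by that of $C$ alone. By (C2), this complex is a product of shifted tensor powers of $C$, naturally in $C$. Over a field, tensor powers and products preserve quasi-isomorphisms.
\end{proof}

\subsection{The Maurer--Cartan equation}
Let $C$ be a coalgebra and let $\g$ be a qp-complete algebra. A linear map $\phi: C \to \g$ of degree $0$ extends to a unique graded morphism $\Cobar C \to \g$, namely $\Phi = \gamma\,T(\phi)$. We define a linear map $C \to \g$ of degree $-1$ by
\[
M(\phi) = d\phi - \phi d - \gamma\,T(\phi)\,\omega~,
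\]
and we call $\phi$ a \textit{solution} if $M(\phi) = 0$. For any morphism of coalgebras $u$ and any morphism of algebras $f$, we have
\begin{equation}\label{eq: natural}
M(f\phi u) = f\,M(\phi)\,u~.
\end{equation}
Congruences between maps into $\g$ are understood value by value.

\begin{lemma}\label{lemma: MC}
Let $\phi, \xi: C \to \g$ be linear maps of degree $0$ and let $\delta \geq 0$.
\begin{enumerate}
\item The extension $\Phi$ is a morphism if and only if $\phi$ is a solution.
\item \emph{(Bianchi identity.)} If $M(\phi) \equiv 0 \bmod \W_\delta$, then $dM(\phi) + M(\phi)d \equiv 0 \bmod \W_{\delta+1}$.
\item \emph{(Linearization.)} If $\xi \equiv 0 \bmod \W_\delta$, then $M(\phi+\xi) \equiv M(\phi) + d\xi - \xi d \bmod \W_{\delta+1}$.
\item If a sequence $(\phi_\delta)_{\delta \geq 0}$ satisfies $\phi_{\delta+1} \equiv \phi_\delta$ and $M(\phi_\delta) \equiv 0$ modulo $\W_\delta$ for every $\delta$, then it converges to a solution.
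\end{enumerate}
\end{lemma}

\begin{proof}
Put $E = d\Phi - \Phi d$. By \eqref{eq: cobar} we have $E\eta = M(\phi)$. Since $\Phi\mu = \gamma\,T(\Phi)$ and since $d$ is compatible with the structure maps of both algebras,
\[
E\mu = \gamma\big(D\,T(\Phi) - T(\Phi)\,D\big) = \gamma\,T(\Phi;E)~.
\]
In the second equality, the two terms involving $d_\C$ cancel. Pre-composing with $T(\eta)$ gives
\begin{equation}\label{eq: E}
E = \gamma\,T\big(\phi;M(\phi)\big)~.
\end{equation}
So $E$ vanishes exactly when $M(\phi)$ does, which is (1).

The graded morphism $\Phi$ commutes with $d^2$, hence $dE + Ed = d^2\Phi - \Phi d^2 = 0$. Pre-composing with $\eta$ gives
\[
dM(\phi) + M(\phi)d = -E\omega~.
\]
Under the hypothesis of (2), the series $T(\phi;M(\phi))\,\omega(c)$ lies in $T^{\geq 1}\g$ and has a factor in $\W_\delta\g$, for every $c \in C$. So (2) follows from \eqref{eq: E} and Lemma \ref{lemma: weight}.

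Under the hypothesis of (3), the series $T(\phi+\xi)\,\omega(c) - T(\phi)\,\omega(c)$ also lies in $T^{\geq 1}\g$ and has a factor in $\W_\delta\g$, as one sees by expanding $(\phi+\xi)^{\otimes n} - \phi^{\otimes n}$. So (3) follows from Lemma \ref{lemma: weight}.

In (4), completeness provides a map $\phi_\infty$ with $\phi_\infty \equiv \phi_\delta \bmod \W_\delta$ for all $\delta$. By (3) we have $M(\phi_\infty) \equiv M(\phi_\delta) \equiv 0 \bmod \W_\delta$ for all $\delta$, hence $M(\phi_\infty) = 0$.
\end{proof}

\section{The integration theory}

We now prove Theorem \ref{thm: intro}. All the algebras in this section are qp-complete.

\subsection{The integration functor}
Berger and Fresse \cite{BF} endow $C_*(K)$ with a natural $\E$-coalgebra structure. Restriction along the canonical map $\Omega\C \to \E$ makes it a coalgebra in our sense. We will not need the formulas for this structure. The \textit{integration functor} of \cite{RiL} is
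\begin{equation}\label{eq: R}
\R(\g)_\bullet = \Hom\big(\Cobar\, C_*(\Delta^\bullet), \g\big) \cong \Hom\big(C_*(\Delta^\bullet), \Barc\g\big)~,
\end{equation}
and it is right adjoint to $\Cobar\, C_*(-)$. By Lemma \ref{lemma: MC}(1), \textit{maps $K \to \R(\g)$ are the same as solutions $C_*(K) \to \g$}.

\begin{Remark}
In the uncurved case, \cite{RiL} uses a functor $\R_*$ with values in pointed simplicial sets, defined through reduced chains. The reduced chains of $K \sqcup \{*\}$ are $C_*(K)$, so $\R_*(\g)$ is the simplicial set \eqref{eq: R} pointed by the zero solution. Fibrations and weak equivalences of pointed simplicial sets are defined on underlying simplicial sets. Our statements therefore cover $\R_*$.
\end{Remark}

\subsection{Horn-fillers}

\begin{Proposition}\label{prop: fibration}
If $f: \g \to \h$ is degree-wise surjective, then $\R(f)$ is a Kan fibration.
\end{Proposition}

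\begin{proof}
Let $n \geq 1$ and $0 \leq k \leq n$. Let $e$ be the top cell of $\Delta^n$ and let $e_k$ be its $k$-th face, so that
\[
C_*(\Delta^n) = C_*(\Lambda^n_k) \oplus \kk\, e_k \oplus \kk\, e~.
\]
Define an endomorphism $h$ of degree $1$ by $h(e_k) = (-1)^k e$ and $h = 0$ on all other cells. Evaluating on cells shows that $\id - dh - hd$ takes values in $C_*(\Lambda^n_k)$.

A lifting problem consists of solutions $\alpha: C_*(\Lambda^n_k) \to \g$ and $\psi: C_*(\Delta^n) \to \h$ such that $\psi$ extends $f\alpha$. Since $f$ is surjective, there is a linear map $\phi_0: C_*(\Delta^n) \to \g$ of degree $0$ which extends $\alpha$ and satisfies $f\phi_0 = \psi$. Set
\[
\phi_{\delta+1} = \phi_\delta + M(\phi_\delta)\,h~.
\]
We claim that $\phi_\delta$ extends $\alpha$, that $f\phi_\delta = \psi$ and that $M(\phi_\delta) \equiv 0 \bmod \W_\delta$. This holds for $\delta = 0$. Assume it for $\delta$ and write $m = M(\phi_\delta)$. By \eqref{eq: natural}, $m$ vanishes on $C_*(\Lambda^n_k)$ and $fm = M(\psi) = 0$. Since $h$ vanishes on $C_*(\Lambda^n_k)$ and $fmh = 0$, the first two claims hold for $\phi_{\delta+1}$. By linearization and then the Bianchi identity,
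\[
M(\phi_{\delta+1}) \equiv m + dmh - mhd \equiv m(\id - dh - hd) = 0 \mod \W_{\delta+1}~,
\]
which is the third claim.

By Lemma \ref{lemma: MC}(4), the sequence converges to a solution $\phi$, which extends $\alpha$. Finally, $f\phi - \psi = f(\phi - \phi_\delta)$ takes values in $\W_\delta\h$ for every $\delta$, so $f\phi = \psi$.
\end{proof}

Taking $\h = 0$, for which $\R(\h)$ is a point, shows that $\R(\g)$ is always a Kan complex.

\subsection{Filtered quasi-isomorphisms}
We identify $\Delta^n$ with the $0$-th face of $\Delta^{n+1}$. Its intersection with the horn $\Lambda^{n+1}_0$ is then $\partial\Delta^n$.

\begin{lemma}\label{lemma: criterion}
Let $p: X \to Y$ be a map of Kan complexes. Suppose that for every $n \geq 0$, any two maps $\alpha: \partial\Delta^n \to X$ and $\beta: \Lambda^{n+1}_0 \to Y$ with $\beta|_{\partial\Delta^n} = p\alpha$ extend to maps $\phi: \Delta^n \to X$ and $\psi: \Delta^{n+1} \to Y$ with $\psi|_{\Delta^n} = p\phi$. Then $p$ is a weak homotopy equivalence.
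\end{lemma}

\begin{proof}
The case $n=0$ says that $\pi_0(p)$ is surjective. Let $n \geq 1$, let $x$ be a vertex of $X$ and let $y$ be an $n$-simplex of $Y$ whose boundary is constant at $p(x)$. Take $\alpha$ constant at $x$. Take $\beta$ equal to $y$ on the face of index $1$ and constant on the other faces. Then $\psi$ has boundary $(p\phi, y, *, \dots, *)$, so $[p\phi] = [y]$ in $\pi_n(Y,p(x))$. Thus $p$ is surjective on homotopy groups.

Now let $\alpha: \partial\Delta^n \to X$ be such that $p\alpha$ bounds a simplex $y$. Taking for $\beta$ the restriction to $\Lambda^{n+1}_0$ of the degenerate simplex $s_0y$, we see that $\alpha$ bounds a simplex of $X$. For $n=1$ this says that $\pi_0(p)$ is injective. For $n \geq 2$ it shows that $\pi_{n-1}(p)$ has trivial kernel at every base point.
\end{proof}

\begin{Proposition}\label{prop: filtered}
If $f: \g \to \h$ is a filtered quasi-isomorphism, then $\R(f)$ is a weak homotopy equivalence.
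\end{Proposition}

\begin{proof}
We check the hypothesis of Lemma \ref{lemma: criterion}. Let $\alpha: C_*(\partial\Delta^n) \to \g$ and $\beta: C_*(\Lambda^{n+1}_0) \to \h$ be solutions such that $\beta$ extends $f\alpha$. Let $e$ and $e_0$ be the top cells of $\Delta^{n+1}$ and of its face $\Delta^n$. A pair $z = (x,y) \in \g_n \oplus \h_{n+1}$ determines linear extensions $\phi: C_*(\Delta^n) \to \g$ of $\alpha$ and $\psi: C_*(\Delta^{n+1}) \to \h$ of $\beta$ by
\[
\phi(e_0) = x~, \qquad \psi(e_0) = f(x)~, \qquad \psi(e) = y~.
\]
By construction, $\psi$ extends $f\phi$. Put $a = M(\phi)(e_0)$ and $b = M(\psi)(e)$. By \eqref{eq: natural}, we have $M(\psi)(e_0) = f(a)$, and both $M(\phi)$ and $M(\psi)$ vanish on all the remaining cells. So we must find a zero of the function
\[
m: \g_n \oplus \h_{n+1} \longrightarrow \g_{n-1} \oplus \h_n~, \qquad m(z) = (a,-b)~.
\]

Filter these direct sums componentwise and set $\partial(u,v) = (du, f(u) - dv)$. On the $\delta$-th graded piece, $\partial$ is the differential of a shifted mapping cone of $\gr_\delta f$, which is acyclic by hypothesis. The chain $de_0$ lies in $C_*(\partial\Delta^n)$, and $de - e_0$ lies in $C_*(\Lambda^{n+1}_0)$. Evaluating Lemma \ref{lemma: MC} on $e_0$ for $\phi$, and on $e$ for $\psi$, therefore gives two facts.

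\medskip
\begin{enumerate}
\item[(i)] If $m(z) \in \W_\delta$, the Bianchi identity gives $da \equiv 0$ and $db + f(a) \equiv 0$ modulo $\W_{\delta+1}$. That is,
\[
\partial\, m(z) \equiv 0 \mod \W_{\delta+1}~.
\]
\item[(ii)] If $w = (u,v) \in \W_\delta$, linearization shows that replacing $z$ by $z+w$ adds $du$ to $a$ and $dv - f(u)$ to $b$, modulo $\W_{\delta+1}$. That is,
\[
m(z+w) \equiv m(z) + \partial w \mod \W_{\delta+1}~.
\]
\end{enumerate}

Start with $z_0 = 0$ and suppose that $m(z_\delta) \in \W_\delta$. By (i) and the acyclicity of the cone, there is $w \in \W_\delta$ with $\partial w \equiv -m(z_\delta) \bmod \W_{\delta+1}$. By (ii), the pair $z_{\delta+1} = z_\delta + w$ satisfies $m(z_{\delta+1}) \in \W_{\delta+1}$. The sequence $(z_\delta)$ converges. By Lemma \ref{lemma: MC}(4), the maps $\phi$ and $\psi$ determined by its limit are solutions.
\end{proof}

\subsection{Weak equivalences}

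\begin{Proposition}\label{prop: weak}
If $f: \g \to \h$ is a weak equivalence, then $\R(f)$ is a weak homotopy equivalence.
\end{Proposition}

\begin{proof}
The map $\Barc f$ is a quasi-isomorphism, so $\Cobar\Barc f$ is a filtered quasi-isomorphism by Lemma \ref{lemma: cobar}. By Proposition \ref{prop: filtered}, $\R(\Cobar\Barc f)$ is a weak homotopy equivalence. Let $j$ and $\varepsilon$ be the unit and the counit of the adjunction $\Cobar \dashv \Barc$. The diagram of coalgebras
\[
\begin{tikzcd}[column sep=4pc,row sep=2.5pc]
\Barc\g \arrow[r,"j"] \arrow[d,"\Barc f"']
& \Barc\Cobar\Barc\g \arrow[r,"\Barc\varepsilon"] \arrow[d,"\Barc\Cobar\Barc f"]
& \Barc\g \arrow[d,"\Barc f"] \\
\Barc\h \arrow[r,"j"]
& \Barc\Cobar\Barc\h \arrow[r,"\Barc\varepsilon"]
& \Barc\h
\end{tikzcd}
\]
commutes by naturality, and each row composes to the identity by a triangle identity. Apply $\Hom(C_*(\Delta^\bullet),-)$ to it. By \eqref{eq: R}, this exhibits $\R(f)$ as a retract of $\R(\Cobar\Barc f)$. A retract of a weak homotopy equivalence is a weak homotopy equivalence.
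\end{proof}

\begin{theorem}\label{thm: main}
On qp-complete absolute partition $\mathcal{L}_\infty$-algebras, curved or not, the functor $\R$ takes values in Kan complexes and sends degree-wise surjections to Kan fibrations. It sends both weak equivalences and filtered quasi-isomorphisms to weak homotopy equivalences.
\end{theorem}

\begin{proof}
The first two assertions are Proposition \ref{prop: fibration}, applied to $\g \to 0$ for the first. The last is given by Propositions \ref{prop: weak} and \ref{prop: filtered}.
\end{proof}

\begin{Remark}
In the model structure of \cite{LGR}, the fibrations are the degree-wise surjections and the weak equivalences are the ones considered here. So the fact that $\R$ is a right Quillen functor for this structure, which is the starting point of the proof in \cite{RiL}, is a consequence of Theorem \ref{thm: main}.
\end{Remark}

\begin{Remark}[The surjections operad]
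Beyond the formalism of Section 1, the proof uses only (C1), (C2) and a natural coalgebra structure on normalized chains. It therefore applies when $\E$ is replaced by the surjections operad, with algebras filtered by the degree of trees as above. The approach to that model in \cite[Subsection 2.7]{RiL} goes through a quasi-planarity statement whose proof is deferred to another paper. No such statement is needed here.
\end{Remark}

\end{document}
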